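\documentclass[preprint,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\rr}{\mathbf r}
\newcommand{\XX}{\mathbf X}
\newcommand{\YY}{\mathbf Y}
\newcommand{\WW}{\mathbf W}
\newcommand{\PP}{\mathbf P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\claim}[1]{\par\smallskip\noindent\textbf{#1.}}
\newcommand{\pf}{\par\smallskip\noindent\textit{Proof.} }
\newcommand{\done}{\hfill$\square$\par\smallskip}
\begin{document}

\title{Arbitrary transformations of vortex charges by a single potential
in nonlinear media with gain and loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An external potential can change the topological charge of a dissipative
vortex, but the known protocols perform particular transformations and were
found numerically. We prove that in the planar cubic-quintic
Ginzburg-Landau equation a single real potential realizes any prescribed
map between finitely many stable vortex solitons. The potential does not
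depend on which vortex arrives, it tolerates small errors, and it exists for
all positive coefficients at which these vortices are linearly stable.
Every stationary localized structure can also be approached from every
stable vortex.
\end{abstract}
\maketitle

A vortex carries an integer, its topological charge, and can therefore
store information \cite{DKT}. In media with gain and loss, vortex solitons
of several charges coexist as attractors, as found numerically for the
complex Ginzburg-Landau equation (CGLE) \cite{CMM}. In polariton
condensates the charge can be switched by coherent pulses that carry the
desired charge \cite{MS} or by incoherent pulses \cite{Ma}, and binary gates
have been simulated in coupled rings \cite{SSM}. For the cubic-quintic CGLE,
potentials acting as binary gates were found numerically in one dimension
\cite{gates}. In two dimensions, Kochetov, Chelpanova, Tuz and Yakimenko
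\cite{KCTY} simulated the conversions $0\to1$, $1\to-1$ and $1\to3$ and the
creation of a two-vortex cluster, each with its own protocol. They also
suggested that any charge could be produced.

Rigorous results concern other settings. Real potentials steer one solution
of a conservative nonlinear Schr\"odinger equation approximately
\cite{DN,BCP}, on a torus even between nowhere vanishing states with
different winding numbers \cite{N}. Several solutions can be steered at once
for the linear equation on an interval \cite{MN}. For the CGLE on a torus,
Zeng and Zhang \cite{ZZ} approximately reach zero and a family of
exponential multiples of the input, using a complex potential that itself
supplies gain or loss. A real potential supplies no power, so it has to keep
the beam above its extinction threshold with the gain of the medium alone.

In this work we prove that any charge with a stable vortex can indeed be
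produced, and that a whole table of conversions can be performed by one
potential. The potential first sorts the possible inputs into separate
channels, then rebuilds the beam in each channel, and finally merges the
channels.

We write the model of Ref.~\cite{KCTY} as
\begin{equation}\label{cgl}
\Psi_z=\gamma\nabla^2\Psi+f(|\Psi|^2)\Psi+iQ\Psi,\qquad
f(\rho)=-\delta+(\varepsilon+i)\rho-(\mu+i\nu)\rho^2 .
\end{equation}
Here $\rr=(x,y)$ has polar coordinates $(r,\varphi)$, and
$\gamma=\beta+i\alpha$ combines diffusion $\beta$ with diffraction
$\alpha=D/2$. All six real coefficients are positive. The net gain is
$g=\re f$. If solitons exist, $g$ is positive on an interval
$(\rho_-,\rho_+)$; for the coefficients of Ref.~\cite{KCTY},
$\rho_+\approx2.28$. We only use potentials made of finitely many static
stages,
\begin{equation}\label{pot}
Q(\rr,z)=\sum_{n=1}^{N_Q}q_n(\rr)\,\mathbf 1_{[a_n,b_n)}(z),
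\end{equation}
with real, smooth, compactly supported $q_n$. Inputs in $H^1$ have unique
global solutions (see the Supplemental Material). We write $\|\cdot\|$ for
the $L^2$ norm and set $d(\Psi,\Phi)=\min_\theta\|\Psi-e^{i\theta}\Phi\|$.

A \emph{stationary state} is a nonzero $\psi\in H^2$ such that
$e^{i\omega z}\psi$ solves Eq.~\eqref{cgl} with $Q=0$. It is smooth, with
all derivatives in $L^2$. We call it a \emph{vortex} if
$\psi=u(r)e^{im\varphi}$, including the fundamental soliton $m=0$. By the
Poincar\'e-Perron theorem \cite{Hartman}, $u'/u\to-\lambda$ as
$r\to\infty$, where $\gamma\lambda^2=\delta+i\omega$ and $\re\lambda>0$. A
vortex is \emph{stable} if the zero eigenvalue of its linearization has
algebraic multiplicity three, from $i\psi$, $\psi_x$ and $\psi_y$, and the
rest of the spectrum has real part below a negative constant.

\claim{Theorem} \emph{Let $\psi_1,\dots,\psi_K$ be stable vortices, no two
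of which differ only by a constant phase, and let $\eta>0$.}

\emph{(a) Choose any stable vortices $\Xi_1,\dots,\Xi_K$ and any points
$\YY_1,\dots,\YY_K$, with repetitions allowed in both lists. There are one
potential \eqref{pot} and $\kappa>0$ such that, for every $j$, each solution
with $d(\Psi(0),\psi_j)<\kappa$ converges up to phase, as $z\to\infty$, to
the vortex $\Xi_j$ centered within $\eta$ of $\YY_j$.}

\emph{(b) Let each $\Xi_j$ instead be any stationary state, of any shape and
stable or not, or any $L^2$ field with $|\Xi_j|^2\le\rho_+$. If the $\YY_j$
are far enough apart (no condition for $K=1$), there are one potential
\eqref{pot} and $Z,\kappa>0$ such that $d(\Psi(0),\psi_j)<\kappa$ implies
$d(\Psi(Z),\Xi_j(\cdot-\YY_j))<\eta$ for every $j$.}
\smallskip

With all $\YY_j=0$, part (a) realizes each of the $K^K$ maps on a set of $K$
stable charges, with input and output on the same axis. Examples are
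$m\mapsto-m$, $m\mapsto|m|$ and cyclic shifts.

All errors will be controlled by one estimate. Let $\Phi$ be a bounded trial
field with residual
$E[\Phi]=\Phi_z-\gamma\nabla^2\Phi-f(|\Phi|^2)\Phi$. For every complex value
of $\Psi$,
\[
\re\big\{(\bar\Psi-\bar\Phi)\,[f(|\Psi|^2)\Psi-f(|\Phi|^2)\Phi]\big\}
\le C|\Psi-\Phi|^2 .
\]
Indeed, the left side is $-\mu|\Psi|^6+O(|\Psi|^5)$ for large $|\Psi|$, and
the nonlinearity is Lipschitz on bounded sets. A real potential drops out of
the $L^2$ balance for $\Psi-\Phi$, so
\begin{equation}\label{est}
\|\Psi(Z)-\Phi(Z)\|\le e^{CZ}\Big(\|\Psi(0)-\Phi(0)\|
+\int_0^Z\|E[\Phi]-iQ\Phi\|\,dz\Big).
\end{equation}
The constant $C$ depends on $\sup|\Phi|$ but not on $Q$. If $\Phi$ is an
exact solution, the same balance bounds
$\int_0^1\|\nabla(\Psi-\Phi)\|^2dz$ by a multiple of
$\|\Psi(0)-\Phi(0)\|^2$. Thus a free solution that starts $L^2$-close to a
vortex becomes $H^1$-close to it, up to phase, at some $z\le1$.

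For two lists of fields we write $(\Phi_j)\Rightarrow(\Phi_j')$ if for every
$\eta>0$ there are one potential \eqref{pot} and $Z,\kappa>0$ such that
$d(\Psi(0),\Phi_j)<\kappa$ implies $d(\Psi(Z),\Phi_j')<\eta$ for all $j$.
This relation is transitive, and it is preserved under $d$-limits of its
right side. By Eq.~\eqref{est}, it includes free propagation of smooth
fields.

We first show that a real potential can act as any passive \emph{mask}, that
is, as multiplication by a measurable $M(\rr)$ with $|M|\le1$. We combine
phase imprinting by a short strong pulse \cite{DN} with the grating encoding
of Kirk and Jones \cite{KJ}. Diffusion removes the unwanted diffraction
orders.

\claim{Lemma 1} \emph{Given a mask $M$, finitely many $\Phi_j\in L^2$ and
$\eta>0$, there are a potential \eqref{pot} and $Z>0$ such that all
solutions obey
$\|\Psi(Z)-M\Phi_j\|\le(1+\eta)\|\Psi(0)-\Phi_j\|+\eta$ for all $j$. In
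particular, $(\Phi_j)\Rightarrow(M\Phi_j)$.}

\pf By density, assume $\Phi_j\in C_c^\infty$ and $M=e^{i\vartheta}J_0(b)$,
where $\vartheta,b\in C_c^\infty$ are real and $J_0$ is the Bessel function.
Set $\vartheta_k=\vartheta+b\sin kx$. Apply $Q=\vartheta_k/\tau'$ over a
length $\tau'$, and then $Q=0$ over a length $\tau$. In Eq.~\eqref{est} use
the trial fields $e^{iz\vartheta_k/\tau'}\Phi_j$ and
$e^{\gamma z\nabla^2}(e^{i\vartheta_k}\Phi_j)$, respectively. Both are
bounded by $(|\gamma|/\beta)\sup|\Phi_j|$. The integrated residuals are at
most $C_k\tau'$ and $C\tau$, with $C$ independent of $k$.

As $k\to\infty$, the Fourier transform of $e^{i\vartheta_k}\Phi_j$ converges
pointwise and boundedly to that of $M\Phi_j$. Since $\beta>0$, dominated
convergence gives
$e^{\gamma\tau\nabla^2}(e^{i\vartheta_k}\Phi_j)\to
e^{\gamma\tau\nabla^2}(M\Phi_j)$ in $L^2$. Choose $\tau$ small, then $k$
large, then $\tau'$ small. \done

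A sequence of masks makes the beam follow any prescribed history
$\Phi(\rr,z)$ that nowhere demands more gain than the medium offers. The
scheme is a dissipative counterpart of the alternation of free steps and
phase corrections in Ref.~\cite{N}. Define the excess demand $\Gamma$ by
$\re(\bar\Phi E[\Phi])=\Gamma|\Phi|^2$. We allow three types of history on
$0\le z\le Z$:
\begin{enumerate}
\item[(i)] $\Phi$ is smooth, with all derivatives in $C([0,Z];L^2)$;
\item[(ii)] $\Phi=e^w$ with $\re w\le C-r$;
\item[(iii)] $\Phi=\psi e^w$, where $\psi$ is a vortex for some value of
$\delta$, and $w$ is bounded and vanishes on a fixed neighborhood of the
zeros of $\psi$.
\end{enumerate}
In (ii) and (iii) we require that $w$ be Lipschitz in $(\rr,z)$ and that
$\re(\gamma\nabla^2w)$ be a bounded function. With $\psi=1$ in (ii), we then
have
\begin{equation}\label{Gam}
\Gamma=\re\Big\{w_z-\gamma\Big[\nabla^2w+(\nabla w)^2
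+2\nabla w\cdot\frac{\nabla\psi}{\psi}+\frac{\nabla^2\psi}{\psi}\Big]\Big\}
-g(|\Phi|^2).
\end{equation}

\claim{Lemma 2} \emph{If $\Gamma\le0$ almost everywhere on $\{\Phi\ne0\}$,
then $\Phi(0)\Rightarrow\Phi(Z)$.}

\pf First take type (i), and assume only that $\Gamma\le\sigma$ for a bounded
continuous $\sigma\ge0$. Let $z_n=nh$. On $[z_{n-1},z_n]$ the field
$\tilde\Phi=\Phi-(z-z_{n-1})E[\Phi](z_n)$ has residual $O(h)$ in $L^2$. At
$z_n$ we have $\re(\bar\Phi\tilde\Phi)\ge(1-h\sigma)|\Phi|^2$, hence
$|\tilde\Phi|\ge(1-h\sigma)|\Phi|$. Some mask $M_n$ therefore satisfies
$|M_n\tilde\Phi-\Phi|\le h\sigma|\Phi|$ there. Alternate free steps of
length $h$ with these masks, realized by Lemma~1 with $\eta=h^2$. By
Eq.~\eqref{est}, the final error is at most
\begin{equation}\label{track}
2e^{CZ}\Big(\|\Psi(0)-\Phi(0)\|+\int_0^Z\|\sigma\Phi\|\,dz\Big)+o(1)
\qquad(h\to0),
\end{equation}
where $C$ depends on $\Phi$ only through $\sup|\Phi|$. Taking $\sigma=0$
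settles type (i).

For the other types, extend $w$ constantly in $z$ and mollify it in
$(\rr,z)$. This gives histories $\Phi_\ell$ of type (i) whose exponents
converge uniformly to $w$. Each real term in Eq.~\eqref{Gam} stays bounded
and converges almost everywhere. Hence $\sigma=\max(\Gamma_\ell,0)$ tends to
zero boundedly, and the integral in Eq.~\eqref{track} tends to zero. \done

We now turn to sorting. A weak mask does not destroy a stable vortex. It
only displaces it, and different vortices respond differently. Such drift is
described by response functions \cite{BB}, which have been used to position
a single wave \cite{LE}. We need three consequences of stability, proved in
the Supplemental Material.
\begin{enumerate}
\item[(F1)] A free solution starting at $\Psi$, $H^1$-close to a stable
vortex $\psi$, converges up to phase to $\psi(\cdot-\XX[\Psi])$. The final
center $\XX$ and the asymptotic phase are $C^1$ functions of $\Psi$.
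\item[(F2)] The derivative of $\XX$ in the direction $\Phi$ is
$\re\int\WW[\Psi]\Phi\,d^2\rr$. The complex vector field $\WW[\Psi](\rr)$
lies in $L^2$ and is jointly continuous in $(\Psi,\rr)$.
\item[(F3)] If $\delta$ is increased by a small $\delta'>0$, the solution
starting at $\psi$ converges up to phase to a vortex of the modified
equation.
\end{enumerate}

\claim{Lemma 3} \emph{Let $\psi_j$ be stable vortices and $\XX_j$ points,
such that vortices with the same center differ by more than a constant
phase. Then
$(\psi_j(\cdot-\XX_j))\Rightarrow(\psi_j(\cdot-\YY_j))$ for arbitrary points
$\YY_j$.}

\pf Suppose first that the $\XX_j$ are distinct. Apply the mask $e^{tv}$,
with $v\in C_c^\infty$, $\re v\le0$ and small $t>0$, and let the beam relax.
Center $j$ moves by
\begin{equation}\label{shift}
t\,\re\int\PP_j(\rr-\XX_j)\,v\,d^2\rr+o(t),\qquad
\PP_j=\WW_j[\psi_j]\,\psi_j\in L^1 .
\end{equation}
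We have $\PP_j\not\equiv0$, because translations move the center and
$\psi_j\neq0$ almost everywhere. A rotation $R$ changes $\psi_j$ only by a
constant phase, so $\PP_j(R\rr)=R\PP_j(\rr)$. In particular,
$\int\PP_j=0$.

The first-order displacements \eqref{shift} form a convex cone in
$\mathbb R^{2K}$. Suppose that it is not the whole space. Then there are
real vectors $\mathbf n_j$, not all zero, such that
$F=\sum_j\mathbf n_j\cdot\PP_j(\cdot-\XX_j)$ satisfies $\re\int Fv\ge0$ for
all allowed $v$. So $F$ is real and nonpositive. Its integral is zero, hence
$F=0$.

Take the Fourier transform of $F$ on the circle of wave vectors
$k(\cos\theta,\sin\theta)$. Put $\zeta=e^{i\theta}$, and let $Z_j$ be $\XX_j$
regarded as a complex number. Rotational covariance gives
\begin{equation}\label{expo}
\sum_j\big(A_j\zeta+B_j\zeta^{-1}\big)
\exp\Big[-\frac{ik}{2}\big(\bar Z_j\zeta+Z_j\zeta^{-1}\big)\Big]=0 .
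\end{equation}
Here $(A_j,B_j)\ne(0,0)$ whenever $\mathbf n_j\ne0$ and $\hat\PP_j$ is
nonzero on the circle. Choose $k>0$ so that this holds for some $j$. By
analyticity, Eq.~\eqref{expo} holds for all complex $\zeta\ne0$. Since the
$Z_j$ are distinct, one nonzero term exponentially dominates all the others
as $\zeta\to\infty$ along a generic ray. This is a contradiction, so the
centers can be moved in every direction of $\mathbb R^{2K}$.

The set $\mathcal A$ of attainable configurations $(\YY_j)$ is closed. The
set $\mathcal C$ of configurations of distinct points is open, dense and
connected. If $\mathcal C\not\subset\mathcal A$, then $\mathcal A$ has a
boundary point in $\mathcal C$. Near it we can choose a configuration outside
$\mathcal A$ whose nearest point in $\mathcal A$ lies in $\mathcal C$. A
small step from that nearest point toward the chosen configuration reduces
the distance, which is impossible. Hence $\mathcal A=\mathbb R^{2K}$.

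It remains to split coincident centers, say $\XX_1=\XX_2=0$, while moving
all centers arbitrarily little. The pairs can then be split one after
another. Consider a smooth mask $M$, a free length $z\ge0$ and a mask
$e^{tv}$, followed by relaxation. Suppose that the two final centers agree
whenever $\|M-1\|_{H^1}$, $z$ and $\|tv\|_{H^1}$ are small. Let $\Psi_j(z)$
be the free evolution of $M\psi_j$. Differentiating at $t=0$ gives
\begin{equation}\label{same}
\WW_1[\Psi_1(z)]\,\Psi_1(z)=\WW_2[\Psi_2(z)]\,\Psi_2(z)
\end{equation}
at every point, since the allowed $v$ span $C_c^\infty$. For $M=1$ and $z=0$
this says that $\PP_1=\PP_2$.

Fix any $\rr_*$ with $\PP_1(\rr_*)\ne0$. In the plane, a logarithmic cutoff
equal to one near $\rr_*$ can have arbitrarily small $H^1$ norm. We can
therefore take $M=\mathbf e\cdot(\rr-\rr_*)$ near $\rr_*$, for a small vector
$\mathbf e$ of any direction, while keeping $\|M-1\|_{H^1}$ small. By (F2),
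the vectors $\mathbf p_j(z)=\WW_j[\Psi_j(z)](\rr_*)\,\psi_j(\rr_*)$ are then
nonzero and continuous for small $z$. Dividing Eq.~\eqref{same} at $z=0$ by
$M$ and letting $\rr\to\rr_*$ gives $\mathbf p_1(0)=\mathbf p_2(0)$. At
$\rr_*$, Eq.~\eqref{cgl} gives
\[
\Psi_j(z)/\psi_j=2\gamma z\,\mathbf e\cdot\nabla\psi_j/\psi_j+o(z).
\]
Substitution into Eq.~\eqref{same} yields
$\nabla\psi_1/\psi_1=\nabla\psi_2/\psi_2$ at $\rr_*$.

Thus $\psi_2=c\psi_1$ on an open set, with $c$ constant. The charges agree,
and the relation holds everywhere because the radial profiles are analytic
for $r>0$. The stationary equations now give
$f(|c|^2\rho)-f(\rho)=\mathrm{const}$ on an interval of $\rho$. Hence
$|c|=1$, contrary to the hypothesis. \done

Once the inputs occupy separate channels, each can be treated alone. Masks
only remove power, so the vortex must first grow. We cut it along a circle
through which no power flows and insert a widening plateau. The plateau plays
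the role of an expanding subsolution in reaction-diffusion theory \cite{AW},
with Lemma~2 replacing the comparison principle that the CGLE lacks. Fix a
stable vortex $\psi$. Call a bounded profile $A(\rr)\ge0$ \emph{available} if
$\psi\Rightarrow\Phi$ for every $\Phi\in L^2$ with $|\Phi|\le A$.

\claim{Lemma 4} \emph{Some constant $A_0$ with $g(A_0^2)>0$ is available.}

\pf Let $u(r)e^{im\varphi}$ be the vortex in (F3). It can be reached from
$\psi$ by Lemma~2, because the history in (F3) has $\Gamma=-\delta'$. Its
radial power flux $J=-\re(\gamma\bar uu')$ obeys
\begin{equation}\label{flux}
\frac{(rJ)'}{r}=\Big[g(|u|^2)-\delta'-\frac{\beta m^2}{r^2}\Big]|u|^2
-\beta|u'|^2 .
\end{equation}
At large $r$ the right side is negative and $rJ\to0$, so $J>0$ there. Also
$J(0)=0$. Let $r_0\ge0$ be the largest zero of $J$, and set $A_0=|u(r_0)|$.
The right side of Eq.~\eqref{flux} is positive at points $r>r_0$ arbitrarily
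close to $r_0$. Therefore
\begin{equation}\label{seed}
g(A_0^2)\ge\delta'+\beta m^2/r_0^2 .
\end{equation}
If $r_0=0$, the same argument forces $m=0$, and the last term is absent. It
follows that $u$ has no zeros on $[r_0,\infty)$. The ratio $u'/u$ is bounded
there, and so is its derivative, by the radial equation.

Let $V=\delta'/\sup_{r\ge r_0}|u'/u|$ and consider the history
\[
\Phi=u(s)e^{im\varphi},\qquad
s=\begin{cases}r,&r\le r_0,\\ \max(r_0,\,r-Vz),&r\ge r_0 .\end{cases}
\]
Its exponent $w=-\int_s^r u'/u$ is bounded and Lipschitz, and vanishes for
$r\le r_0$. For $r>r_0$ we have
$\re(\gamma w_r)=J(r)/|u(r)|^2-J(s)/|u(s)|^2$, including on the plateau,
because $J(r_0)=0$. This function is Lipschitz and vanishes at $r_0$. Hence
$\re(\gamma\nabla^2w)$ is bounded and $\Phi$ is of type (iii).

For $r<r_0$, $\Gamma=-\delta'$. On the plateau,
$\Gamma=\beta m^2/r^2-g(A_0^2)<0$ by Eq.~\eqref{seed}. Beyond the plateau,
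with $u$ and $J$ evaluated at $s\le r$,
\[
\Gamma=-V\re\frac{u'}{u}-\delta'
-\frac{J}{|u|^2}\Big(\frac1s-\frac1r\Big)
-\beta m^2\Big(\frac1{s^2}-\frac1{r^2}\Big)\le0 .
\]
Lemma~2 thus produces the modulus $A_0$ on an arbitrarily wide annulus, and
so on an arbitrarily large disk. By Lemma~3 we can first move $\psi$ so that
this disk is centered on the axis. Lemma~1 then gives every compactly
supported field with $|\Phi|\le A_0$, and the other fields are limits of
these. \done

A homogeneous plateau saturates at intensity $\rho_+$, whereas a stationary
state may have higher peaks that are fed by inward currents. The next
construction reaches these peaks too.

\claim{Lemma 5} \emph{The constant $\sqrt{\rho_+}$ is available, and so is
$|\Xi|$ for every stationary state $\Xi$.}

\pf Let $N=1+\beta^2/\alpha^2$, and take $\Phi=e^w$ with
$w=(1+i\beta/\alpha)a+i\chi$ and real $a,\chi$. Since
$\gamma(1+i\beta/\alpha)=i\alpha N$ is imaginary, this chirp removes
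$\nabla^2a$ from Eq.~\eqref{Gam}:
\begin{equation}\label{HJ}
\Gamma=a_z+\beta N|\nabla a|^2+2\alpha N\nabla a\cdot\nabla\chi
+\alpha\nabla^2\chi+\beta|\nabla\chi|^2-g(e^{2a}).
\end{equation}
Suppose that $a$ and $\chi$ are Lipschitz, $a$ and $\nabla^2\chi$ are
bounded, and $\Gamma\le0$ for $0\le z\le Z$. We claim that
\begin{equation}\label{rule}
\text{if $e^{a(0)}$ is available, then so is $e^{a(Z)}$.}
\end{equation}
To see this, replace $a$ by $a-\max(r+C_1z-L,0)$. Where the new term is
active, $\Gamma$ changes by $-C_1+O(1)$, uniformly in $L$ and $C_1$. For
large $C_1$, Lemma~2 applies to this history of type (ii). Its initial
modulus is at most $e^{a(0)}$, and its final modulus equals $e^{a(Z)}$ for
$r<L-C_1Z$. Applying a mask and letting $L\to\infty$ proves \eqref{rule}.

Take $\chi=0$ and $a_z=g(e^{2a})$ with $e^{a(0)}=A_0$. Then
$e^{2a}\to\rho_+$, which proves the first assertion.

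For the second, put $G(S)=S\,g(S^{1/N})$ and define, for real $v\in H^1$,
\[
\mathcal E_S(v)=\int\Big\{\frac{\alpha^2}{\beta}S|\nabla v|^2
+\Big[G(S)-\frac{\beta|\nabla S|^2}{4NS}\Big]v^2\Big\}d^2\rr ,
\]
with zero integrand where $S=0$. Let $S=|\Xi|^{2N}$. Where $\Xi\neq0$, write
$\nabla\Xi/\Xi=(1+i\beta/\alpha)\mathbf h_1+i\mathbf h_2$ with real vectors,
so that $\mathbf h_1=\nabla S/(2NS)$. Multiply the stationary equation by
$\bar\Xi|\Xi|^{2N-2}v^2$, integrate by parts and take the real part. The
terms in $\mathbf h_1\cdot\mathbf h_2$ cancel, leaving
\[
\int G(S)v^2=\int S\big(\beta N|\mathbf h_1|^2v^2+\beta|\mathbf h_2|^2v^2
-2\alpha v\,\mathbf h_2\cdot\nabla v\big).
\]
Consequently
$\mathcal E_S(v)=\beta\int S\,|v\mathbf h_2-(\alpha/\beta)\nabla v|^2\ge0$.

Let $S_0$ maximize $G$ on $[0,\infty)$. Then $G_0=G(S_0)>0$ and
$S_0^{1/N}<\rho_+$. The derivative $G'$ is a concave quadratic in $S^{1/N}$
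with larger root $S_0^{1/N}$, so $G$ is concave on $[S_0,\infty)$. For
$\hat S=\max(S,S_0)$, termwise comparison gives
$\mathcal E_{\hat S}\ge\mathcal E_S\ge0$. Now set
\[
\Sigma=(1-t)S_0+t\hat S,\qquad t=1-e^{-z/z_0},\qquad
z_0=\frac{\sup\hat S}{NG_0}.
\]
Concavity of $G$ and the bound $\Sigma\ge t\hat S$ give
$\mathcal E_\Sigma\ge(1-t)\mathcal E_{S_0}+t\mathcal E_{\hat S}
\ge(1-t)\mathcal E_{S_0}$. Also $\Sigma_z/(2N)\le(1-t)G_0/2$. Hence the
operator
\[
H=-\frac{\alpha^2}{\beta}\nabla\cdot\Sigma\nabla+B,\qquad
B=G(\Sigma)-\frac{\beta|\nabla\Sigma|^2}{4N\Sigma}-\frac{\Sigma_z}{2N},
\]
is coercive on $H^1$ for every finite $z$.

As in the Allegretto-Piepenbrink principle, positivity of the form yields a
positive supersolution. The function $B$ is bounded and equals $G_0$ outside
a fixed disk. Thus $U=1+H^{-1}(G_0-B)$ is well defined and solves $HU=G_0$.
Since $\Sigma\ge S_0$ is Lipschitz, elliptic regularity \cite{GT} makes $H$
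an isomorphism from $H^2\cap W^{2,4}$ to $L^2\cap L^4$, depending smoothly on
$z$. So $U$ is Lipschitz in $(\rr,z)$ for $z\le Z$, tends to one at infinity,
and has bounded Laplacian. Testing $HU=G_0$ with $\min(U,0)$ gives $U\ge0$.
The strong maximum principle \cite{GT} gives $U>0$, so $U$ is bounded away
from zero for $z\le Z$.

Finally, insert $a=(\ln\Sigma)/(2N)$ and the Hopf-Cole phase
$\chi=(\alpha/\beta)\ln U$ into Eq.~\eqref{HJ}. The result is
\[
\Gamma=-\frac{HU}{\Sigma U}=-\frac{G_0}{\Sigma U}<0 .
\]
The initial profile is a constant below $\sqrt{\rho_+}$. By \eqref{rule}, the
profile $\Sigma^{1/(2N)}\ge t^{1/(2N)}|\Xi|$ is available for every $z$.
Letting $z\to\infty$ completes the proof. \done

\noindent\textit{Proof of the Theorem.} By Lemma~5, for each $j$ a potential
$Q_j$ brings $\psi_j$ within $\eta/2$ of $\Xi_j$. Call this solution
$\Phi_j$. By inserting free propagation at the start, we give all $Q_j$ the
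same length. Apply $Q=\sum_lQ_l(\cdot-\XX_l)$ to the input
$\psi_j(\cdot-\XX_j)$, and use $\Phi_j(\cdot-\XX_j)$ as the trial field in
Eq.~\eqref{est}. The residual is
$-i\sum_{l\ne j}Q_l(\cdot-\XX_l)\Phi_j(\cdot-\XX_j)$. Its integrated norm
tends to zero as the points $\XX_l$ move apart, because the $Q_l$ are bounded
and compactly supported. Preceding this stage by the sorting of Lemma~3, with
$\XX_j=\YY_j$, proves (b).

For (a), perform the same conversion with a small tolerance at widely
separated points $\XX_j$, and then let the beam relax. By (F1) and
Eq.~\eqref{est},
$(\psi_j(\cdot-\XX_j))\Rightarrow(\Xi_j(\cdot-\XX_j'))$ for some $\XX_j'$
close to $\XX_j$. These points are distinct, so Lemma~3 applies again, even
if some targets coincide:
\[
(\psi_j)\Rightarrow(\psi_j(\cdot-\XX_j))\Rightarrow
(\Xi_j(\cdot-\XX_j'))\Rightarrow(\Xi_j(\cdot-\YY_j)).
\]
With a small enough final tolerance, (F1) gives the asserted convergence
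after the potential is switched off. \done

By Eq.~\eqref{est}, both conclusions survive uniformly small errors in $Q$
over the length of the device. Some restriction on the inputs is unavoidable:
no potential can turn every superposition $c_1\psi_1+c_2\psi_2$ with
$|c_1|^2+|c_2|^2=1$ into a stable vortex. The argument is of the type used
for phase resetting \cite{Winfree}. Basins of attraction are open, so the
whole connected three-sphere of inputs would yield the same vortex, up to
position and phase. Its asymptotic phase would be a continuous map from the
sphere to the circle. The contractible loop $e^{i\theta}(c_1,c_2)$ would then
wind once around the circle, which is impossible.

In summary, one real potential with finitely many static stages performs any
table of transformations between stable dissipative vortices. Every stable
vortex can also be brought arbitrarily close to every stationary state, and
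to every field with intensity at most $\rho_+$. Moreover, anything that can
be approached from one stable vortex can be approached from all of them. This
extends the rotating cluster observed in Ref.~\cite{KCTY} to every stable
input charge, provided that the fundamental soliton used there is stable in
the above sense.

The existence and linear stability of the chosen vortices are hypotheses of
the theorem; the evidence in Refs.~\cite{CMM,KCTY} is numerical. The
construction relies on $\beta>0$, and it gives no practical bounds on the
length of the device or on the strength and resolution of the potential.
Finding such bounds is the natural next step toward signal processing with
vortex charges.

\bigskip
\noindent\textbf{Supplemental Material}
\smallskip

The nonlinearity in Eq.~\eqref{cgl} is a real polynomial map from $H^1$ to
$L^2$. Local existence, uniqueness, persistence of regularity and smooth
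dependence on data and coefficients are therefore standard \cite{Henry}. Let
$I=\|\Psi\|^2+\frac\alpha2\|\nabla\Psi\|^2+\frac\nu6\int|\Psi|^6$.
Diffraction and quintic refraction together conserve $I$. Diffusion and
quintic loss contribute at most
$-\alpha\beta\|\nabla^2\Psi\|^2-\mu\nu\int|\Psi|^{10}$ to $I_z$, because
$\re\int|\Psi|^4\bar\Psi\nabla^2\Psi\le0$. The other terms of the equation
have $L^2$ norm at most $C\sqrt I$. Young's inequality gives $I_z\le CI$, so
solutions are global. Those with $H^2$ data are bounded on finite intervals.

For (F1), remove the factor $e^{i\omega z}$. Near $\psi$ use the coordinates
$\Psi=\psi_p+\xi$, where $\psi_p=e^{i\theta}\psi(\cdot-\XX)$,
$p=(\theta,\XX)$, and $\xi$ lies in the stable spectral subspace at $\psi$.
Propagation over a fixed large length is a smooth map that fixes every
$(p,0)$. Near the origin, the $\xi\xi$ block of its derivative has norm at
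most $1/2$. Its iterates thus satisfy $|\xi_n|\le2^{-n}|\xi_0|$ and
$|p_{n+1}-p_n|\le C|\xi_n|$, with $\xi$ measured in $H^1$. Tangent vectors
obey
\[
|p'_{n+1}-p'_n|\le C\big(|\xi_n||p'_n|+|\xi'_n|\big),\qquad
|\xi'_{n+1}|\le\tfrac12|\xi'_n|+C|\xi_n||p'_n| .
\]
Hence $|p_n'|+2C|\xi_n'|$ grows by a factor of at most $1+O(2^{-n})$ per
step, and stays bounded. It follows that $|\xi'_n|=O(n2^{-n})$. So $p_n$
converges uniformly together with its derivative, and its limit is $C^1$.

For (F3), restrict the stationary equation to charge $m$. There the zero
eigenvalue is simple, so $i\psi$ is not in the range of the linearization.
The implicit function theorem continues $(\psi,\omega)$ smoothly in $\delta$.
The preceding estimates are uniform for small $\delta'$, so $\psi$ lies in
the basin of the continued vortex. The center stays fixed by symmetry.

For (F2), note that $\XX$ is constant along free solutions. It therefore
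suffices to study the linearized propagator over unit length. The linearized
equation is $\xi_z=(\gamma\nabla^2-\delta)\xi+\mathcal B\xi$, where the
real-linear multiplier $\mathcal B\in C([0,1];L^2\cap L^4)$ depends
continuously on $\Psi(0)\in H^1$. For $z\le1$, the operator
$e^{\gamma z\nabla^2}$ has norm $O(z^{-1/2})$ both from finite measures to
$L^2$ and from $L^2$ to $H^1$. Moreover,
\[
\|\mathcal B\xi\|_{L^1}\le\|\mathcal B\|\,\|\xi\|,\qquad
\|\mathcal B\xi\|\le C\|\mathcal B\|_{L^4}\|\xi\|_{H^1}.
\]
Apply Duhamel's formula and the singular Gronwall inequality \cite{Henry} on
$[0,\frac12]$ and on $[\frac12,1]$. They show that the propagator is bounded
from finite measures, and from $L^2$, into $H^1$, and that it is
norm-continuous in $\Psi(0)$. Its value on a point mass depends continuously
on the position of the mass, because the free heat kernel does so in
$L^1(0,\frac12;L^2)$. Composing the propagator with the derivative of $\XX$
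at $\Psi(1)$, and evaluating on real and imaginary point masses, gives $\WW$
with the stated properties.

\end{document}
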